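\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\p}{\partial}
\newcommand{\V}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\xx}{\mathbf x}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Holmgren's theorem for integrable geometries]
{On Holmgren's theorem for smooth Einstein--Weyl spaces and other
integrable geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unique continuation, nonlinear wave equations, Einstein--Weyl
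spaces, self-duality, holomorphic discs}

\begin{document}

\begin{abstract}
We prove unique continuation for smooth Lorentzian Einstein--Weyl spaces
across every timelike surface, and for smooth anti-self-dual conformal
structures of signature $(2,2)$ across every non-null hypersurface.
Neither analyticity nor convexity is assumed. It follows that Holmgren's
theorem holds for smooth solutions of two quasilinear wave equations in $1+2$
dimensions, the dispersionless KP equation and the $SU(\infty)$ Toda equation.
\end{abstract}

\maketitle

\section{Introduction}

We study whether a smooth solution of a nonlinear wave equation is determined
near a timelike surface by its values on one side of the surface. For linear
equations with analytic coefficients, Holmgren's theorem gives uniqueness
across every non-characteristic hypersurface. But the difference of two smooth
solutions of a nonlinear equation satisfies a linear equation with merely
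smooth coefficients, even when the nonlinear equation is analytic.

For smooth coefficients, H\"ormander's theorem \cite[Ch.~28]{Ho} gives
uniqueness across strongly pseudoconvex surfaces. For a wave operator this
means that the null geodesics tangent to the surface bend into the side where
the solution is known. The condition already fails for a timelike plane in
Minkowski space, and Alinhac and Baouendi \cite{AB} showed that a smooth
complex potential can then destroy uniqueness. Convexity can be traded for
analyticity in time \cite{Ta,RZ}, which a general smooth solution of a
nonlinear equation does not have. For some semilinear equations, Laurent and
Loyola \cite{LL} derive this analyticity from global hypotheses.

Holmgren's theorem holds for analytic nonlinear scalar equations of first
order \cite{BGT}, but M\'etivier \cite{Me} showed that it fails for analytic
nonlinear equations in general. The question must therefore be decided for
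each equation. For the Einstein equations, continuation of the metric or of
its symmetries across a timelike hypersurface has been obtained under
pseudoconvexity \cite{Al,IK} or stationarity \cite{CD}.

We settle the question for the two basic integrable equations of conformal
geometry: the Einstein--Weyl equations in signature $(-,+,+)$ and the
anti-self-duality equations in signature $(2,2)$. These govern the
dispersionless integrable equations of second order in three and four
variables \cite{FK,CK}. Their smooth solutions depend on arbitrary smooth
functions and need not be analytic in any direction. We show that they
nevertheless obey Holmgren's theorem. As an application we obtain uniqueness
across all non-characteristic surfaces for the dispersionless
Kadomtsev--Petviashvili (dKP) equation, also known as the
Khokhlov--Zabolotskaya equation, and for the $SU(\infty)$ Toda equation. To our
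knowledge, the only results previously available for these equations across
timelike surfaces are those that follow from pseudoconvexity or partial
analyticity. Our proof depends on integrability. It says nothing about
perturbations of the equations, and we do not derive a stability estimate.

The proof uses the twistor space of Penrose \cite{Pe} and Hitchin \cite{Hi}.
LeBrun and Mason \cite{LM07,LM09} showed that in indefinite signature the
points of a smooth solution correspond to holomorphic discs with boundary on a
totally real submanifold; see also \cite{Na}. They consider global solutions
with compact twistor spaces. For a local solution the twistor space is only a
wedge with totally real edge. We show that this wedge contains a large Stein
domain. We then push the boundaries of the discs off the edge, into the part
of the wedge that is common to the two solutions, and apply the continuity
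principle of several complex variables.

Analytic completion underlies Borchers' timelike tube theorem for fields on
Minkowski space \cite{Bo}, and our argument can be viewed as a nonlinear
relative of that result. The almost holomorphic extension in Section
\ref{sec_wedge} follows \cite{LM07,Ma}. Holomorphic first integrals are also
used in Stefanov's recent proof of local boundary rigidity for smooth surfaces
\cite{St}, where the boundary is strictly convex.

The plan is the following. Section \ref{sec_not} fixes notation. The problem
is formulated in Section \ref{sec_form} and the results are stated in Section
\ref{sec_res}. Section \ref{sec_gauge} deduces the other results from the main
theorem. In Section \ref{sec_scale} we rescale the problem, and in Sections
\ref{sec_wedge} and \ref{sec_stein} we construct the twistor spaces and their
Stein subdomain. Section \ref{sec_discs} provides the holomorphic discs, and
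Section \ref{sec_cont} proves the main theorem.

\section{Notations}\label{sec_not}

Manifolds, metrics and solutions are real and $C^\infty$. We write $\D$ for
the open unit disc in $\C$ and $S^1$ for its boundary, and we fix a H\"older
exponent $\alpha\in(0,1)$. For a function $f$ on $\Db$, the Fourier
coefficients of $f|_{S^1}$ are denoted by $\hat f(l)$, $l\in\mathbb Z$.

A smooth matrix function $A$ on $\C^k$ with $\|A\|<1$ defines an almost
complex structure $J_A$, whose $(0,1)$-vectors are the $\xi$ with
$dz(\xi)=A\,d\bar z(\xi)$. A map $f:\D\to\C^k$ is $J_A$-holomorphic if and
only if
\begin{equation}\label{CR}
\p_{\bar\zeta}f=A(f)\,\overline{\p_\zeta f}.
\end{equation}
Where the bundle of $(0,1)$-vectors is involutive, $J_A$ is a complex
structure by the Newlander--Nirenberg theorem. We use two classical facts, for
which see \cite{Nar} and \cite[Ch.~2--3]{Fo}.
\begin{itemize}
\item[(S1)] A complex manifold with a continuous strictly plurisubharmonic
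exhaustion function is Stein.
\item[(S2)] A Stein manifold has a proper holomorphic embedding in some
$\C^K$. The image is the common zero set of a family of entire functions, and
is a holomorphic retract of an open neighbourhood.
\end{itemize}

\section{Formulation of the unique continuation problem}\label{sec_form}

\subsection{The geometric equations}

Let $M$ be a manifold of dimension $n=3$. A Weyl structure on $M$ is a
Lorentzian conformal class $[g]$ together with a torsion-free connection
$\nabla$ such that $\nabla g=\omega\otimes g$ for a one-form $\omega$.
Replacing $g$ by $e^{2\sigma}g$ replaces $\omega$ by $\omega+2d\sigma$. The
structure is \emph{Einstein--Weyl} if the symmetric part of the Ricci tensor
of $\nabla$ is proportional to $g$.

Let next $M$ be oriented and of dimension $n=4$. A conformal class $[g]$ of
signature $(2,2)$ is \emph{anti-self-dual} if the self-dual part of its Weyl
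tensor vanishes. In this case $\nabla$ will denote the Levi-Civita connection
of $g$.

By an \emph{integrable structure} we mean an Einstein--Weyl structure if
$n=3$ and an anti-self-dual conformal class if $n=4$. By an
\emph{$\alpha$-plane} we mean a null $2$-plane if $n=3$, and a totally null
$2$-plane with self-dual bivector if $n=4$. The $\alpha$-planes form a circle
bundle over $M$. Lifting each $\alpha$-plane horizontally, at the point of the
bundle that it represents, gives a distribution $\DD$ of rank two. We use the
following theorem of Cartan \cite{Car} for $n=3$ and Penrose \cite{Pe} for
$n=4$; see also \cite{DMT,LM07}.
\begin{itemize}
\item[(T)] For an integrable structure, the distribution $\DD$ is involutive.
\end{itemize}
The leaves of $\DD$ project to totally geodesic surfaces in $M$.

\begin{problem}[Unique continuation]\label{problem}
Two integrable structures agree on one side of a non-characteristic
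hypersurface. Do they agree, up to a diffeomorphism, also on the other side?
\end{problem}

The diffeomorphism cannot be avoided, since the equations are invariant under
changes of coordinates.

\subsection{Two nonlinear wave equations}

The dKP equation for a function $u(x,y,t)$, and the Weyl structure attached to
it, are
\begin{equation}\label{dKP}
(u_t-uu_x)_x=u_{yy},\qquad
g=dy^2-4\,dx\,dt-4u\,dt^2,\quad \omega=-4u_x\,dt.
\end{equation}
For the $SU(\infty)$ Toda equation they are
\begin{equation}\label{Toda}
(e^u)_{tt}=u_{xx}+u_{yy},\qquad
g=e^u(dx^2+dy^2)-dt^2,\quad \omega=2u_t\,dt.
\end{equation}
In both cases a solution $u$ gives an Einstein--Weyl structure \cite{DMT,Wa}.
Both are quasilinear wave equations, with principal symbol proportional to the
dual metric of $g$.

\section{Statement of the results}\label{sec_res}

Throughout, $p\in M$, the function $\varphi\in C^\infty(M)$ satisfies
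$\varphi(p)=0$, and $E=\{\varphi<0\}$. The answer to Problem \ref{problem}
for timelike surfaces, and for all non-null hypersurfaces when $n=4$, is given
by the main theorem.

\begin{theorem}\label{th_main}
Let two integrable structures on $M$, with metrics $g_1$ and $g_2$, agree on
$E$. Suppose that at $p$
\[
g_1(d\varphi,d\varphi)>0\ \text{ if } n=3,\qquad
g_1(d\varphi,d\varphi)\ne0\ \text{ if } n=4.
\]
Then there is a diffeomorphism $\Psi$ from a neighbourhood $V$ of $p$ onto a
neighbourhood of $p$ that is the identity on $V\cap E$ and pulls the second
structure back to the first.
\end{theorem}

No condition is placed on the second derivatives of $\varphi$. For the scalar
equations the diffeomorphism can be removed.

\begin{theorem}\label{th_pde}
Let $u_1$ and $u_2$ be two smooth solutions of \eqref{dKP}, or two smooth
solutions of \eqref{Toda}, on an open set $M\subset\R^3$. Let $g_1$ be the
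metric attached to $u_1$. If $u_1=u_2$ on $E$ and
$g_1(d\varphi,d\varphi)\neq0$ at $p$, then $u_1=u_2$ near $p$.
\end{theorem}

Characteristic surfaces must be excluded, since every function of $t$ alone
solves \eqref{dKP}. The theorem has the usual global form.

\begin{corollary}\label{cor_global}
Let $u_1,u_2$ be two smooth solutions of \eqref{dKP}, or of \eqref{Toda}, on
$M$. Let $\phi\in C^\infty(M)$ and $c\in\R$. If the set
$K=\supp(u_1-u_2)\cap\{\phi\le c\}$ is compact and $g_1(d\phi,d\phi)\ne0$ on
$K$, then $K$ is empty.
\end{corollary}

\begin{proof}
Otherwise apply Theorem \ref{th_pde} at a point $p$ where $\phi|_K$ is
minimal, with $\varphi=\phi-\phi(p)$. This gives $p\notin K$, a contradiction.
\end{proof}

For Einstein metrics, and in particular for Ricci-flat ones, the conformal
factor is also determined.

\begin{corollary}\label{cor_einstein}
Let $g_1,g_2$ be anti-self-dual Einstein metrics of signature $(2,2)$ that
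agree on $E$, and let $g_1(d\varphi,d\varphi)\ne0$ at $p$. Then the map $\Psi$
of Theorem \ref{th_main} is an isometry near $p$.
\end{corollary}

\section{Removal of the gauge freedom}\label{sec_gauge}

Here we derive Theorem \ref{th_pde} and Corollary \ref{cor_einstein} from
Theorem \ref{th_main}. We need a standard prolongation argument, used for the
Toda equation in \cite{Ca}.

\begin{lemma}\label{lem_prolong}
Let $\nabla$ be torsion-free with $\nabla g=\omega\otimes g$ on a connected
manifold of dimension $n\ge2$, and let $c\in\R$. Suppose that a one-form
$\vartheta$ satisfies $\nabla\vartheta=c\,\omega\otimes\vartheta+\kappa g$ for
some function $\kappa$. If $\vartheta$ vanishes on a nonempty open set, then
$\vartheta=0$.
\end{lemma}

\begin{proof}
Differentiate the equation and antisymmetrize in the two derivatives. This
expresses $\p_a\kappa\, g_{bc}-\p_b\kappa\, g_{ac}$ linearly in terms of
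$(\vartheta,\kappa)$, and a trace gives the same for $(n-1)d\kappa$. Thus
$(\vartheta,\kappa)$ solves a linear homogeneous ordinary differential
equation along every curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_einstein}]
Write $\Psi^*g_2=h^{-2}g_1$. As both metrics are Einstein, the transformation
law of the Ricci tensor shows that $\nabla dh$ is proportional to $g_1$. Since
$h=1$ on $V\cap E$, Lemma \ref{lem_prolong} gives $h=1$ near $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_pde}]
If $g_1(d\varphi,d\varphi)<0$ at $p$, then the surface is spacelike and the
claim is the standard uniqueness theorem for the linear hyperbolic equation
satisfied by $u_1-u_2$. Otherwise let $\Psi=(X,Y,T)$ be given by Theorem
\ref{th_main}. Then
\[
\Psi^*g_2=e^{2\sigma}g_1,\qquad \Psi^*\omega_2=\omega_1+2d\sigma,
\]
with $\sigma=0$ on $V\cap E$. The Christoffel symbols of a Weyl connection are
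those of $g$ minus
$\frac12(\omega_a\delta_b^c+\omega_b\delta_a^c-g_{ab}\omega^c)$, and a direct
computation gives
\[
\nabla dt=\tfrac34\,\omega\otimes dt+\kappa g,
\]
where $\kappa=0$ for \eqref{dKP} and $\kappa=u_t/2$ for \eqref{Toda}. Pulling
back this identity for $u_2$, we see that $\vartheta=e^{-3\sigma/2}dT-dt$
satisfies the hypotheses of Lemma \ref{lem_prolong} for the first structure,
with $c=3/4$. Hence, near $p$,
\begin{equation}\label{dT}
dT=e^{3\sigma/2}dt.
\end{equation}

Consider \eqref{Toda}. The squared length of $dT$ for $\Psi^*g_2$ is $-1$, so
\eqref{dT} gives $\sigma=0$ and $T=t$. Therefore
\[
e^{u_2\circ\Psi}(dX^2+dY^2)=e^{u_1}(dx^2+dy^2).
\]
It follows that $X+iY$ is independent of $t$ and is a conformal map of the
$(x,y)$-plane. It is the identity on an open set, hence near $p$, and
$u_1=u_2$ there.

Consider \eqref{dKP}. The covectors $dt$ and $d\varphi$ are independent at
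$p$, because only the first is null. We work in a small cube centred at $p$,
in coordinates two of which are $t$ and $\varphi$. The level sets of $t$ in
the cube are connected and meet $E$. So a function vanishes on the cube if it
vanishes on $E$ and its differential is a multiple of $dt$. By \eqref{dT} this
applies to $T-t$, whence $T=t$ and $\sigma=0$. Now
\[
dY^2-4\,dX\,dt-4(u_2\circ\Psi)\,dt^2=dy^2-4\,dx\,dt-4u_1\,dt^2.
\]
On the level sets of $t$ we get $dY=\pm dy$, and the sign is $+$ by
continuity. Hence $Y=y$. What remains is $d(X-x)=(u_1-u_2\circ\Psi)\,dt$, which
gives $X=x$ and $u_1=u_2$.
\end{proof}

\section{Scaling and the Lax distribution}\label{sec_scale}

The rest of the paper is devoted to Theorem \ref{th_main}. We treat the two
dimensions together. From now on points of $\R^n$ are written as $x=(q,v)$,
where $v\in\C$, and $q\in\R$ if $n=3$, while $q\in\C$ if $n=4$. The flat
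metric is $g_0=|dv|^2-|dq|^2$, and we call $\{v=0\}$ the \emph{axis}.

\subsection{The flat model}

Define $\beta:\R^n\times\C\to\C^{n-1}$ and the vectors $e_1(\mu),e_2(\mu)$ by
\begin{align*}
n=3:&\quad \beta=(v+2q\mu+\bar v\mu^2,\ \mu),&
e_1&=\p_{\bar v}-\tfrac\mu2\p_q,& e_2&=\tfrac12\p_q-\mu\p_v,\\
n=4:&\quad \beta=(q+\mu\bar v,\ v+\mu\bar q,\ \mu),&
e_1&=\p_{\bar v}-\mu\p_q,& e_2&=\p_{\bar q}-\mu\p_v.
\end{align*}
Then $e_i\beta=0$. For $|\mu|=1$ the span of $e_1,e_2$ is the complexification
of a real plane that projects isomorphically onto the $v$-plane. These planes
are all the $\alpha$-planes of $g_0$, for one of the two orientations if
$n=4$.

Points of $\C^{n-1}$ are written as $(w,\mu)$ with $w\in\C^{n-2}$. For
$0<r\le1$ put
\[
P_r=\{\beta(x,\mu);\ v=0,\ |\mu|=r\},\qquad P=P_1.
\]
Thus $P=\Gamma^{-1}(0)$, where
\[
\Gamma=(|\mu|^2-1,\ \Im(w\bar\mu))\ \text{ if }n=3,\qquad
\Gamma=(|\mu|^2-1,\ w_2-\mu\bar w_1)\ \text{ if }n=4.
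\]
Note that $\beta(\R^n\times S^1)=P$. Also $P_r=\rho_rP$, where $\rho_r$
multiplies the last two coordinates of $\C^{n-1}$ by $r$.

\subsection{Scaling}

If $n=4$ we may replace $g_j$ by $-g_j$, so we assume that
$g_1(d\varphi,d\varphi)>0$ at $p$. After multiplying $\varphi$ by a positive
constant, choose coordinates in which
\[
p=x_*:=(0,1),\qquad g_1(p)=g_0,\qquad d\varphi(p)=d\Re v.
\]
If $n=4$, replacing $q$ by $\bar q$ if necessary, we arrange that the planes
above are the $\alpha$-planes at $p$. Normalize the representatives by
$|\det g_j|=1$, and obtain orthonormal frames from the coordinate frame by the
Gram--Schmidt process. The two metrics, connections and frames then agree on
$E$.

Pull everything back by $x\mapsto x_*+\delta(x-x_*)$ and multiply the metrics
by $\delta^{-2}$. Over any fixed ball, the resulting structures and frames
depend smoothly on $\delta\in[0,\delta_0]$, and at $\delta=0$ they are the
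flat ones. They agree on $E_\delta=\{\varphi_\delta<0\}$, where
$\varphi_\delta(x)=\delta^{-1}\varphi(x_*+\delta(x-x_*))$ is smooth in
$\delta$ and $\varphi_0=\Re v-1$. It suffices to prove the theorem for one
$\delta>0$.

In what follows $x$ ranges over large balls $B$ whose radii do not depend on
$\delta$, and $\delta$ is as small as these radii require. In particular,
$B\cap\{|v|<1/2\}\subset E_\delta$. An index $j=1,2$ refers to the $j$th
structure, and is omitted when only one structure is involved.

\subsection{The Lax distribution}

In the definition of $e_i(\mu)$ replace the coordinate frame by the
orthonormal frame. This identifies the bundle of $\alpha$-planes with
$B\times S^1$. Parallel transport acts on the parameter $\mu$ by M\"obius
transformations of $\Db$. So horizontal lifts are defined on $B\times\Db$, are
tangent to $B\times S^1$, and the lift of $e_i$ is equal modulo
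$\p_{\bar\mu}$ to
\[
L_i=e_i(x,\mu)+k_i(x,\mu)\,\p_\mu,
\]
where $k_i$ is a polynomial in $\mu$ that vanishes at $\delta=0$. Put
\[
\V=\operatorname{span}_\C\{L_1,L_2,\p_{\bar\mu}\}.
\]
On $B\times S^1$, with $\mu=e^{i\theta}$ and $\p_\mu$ read as
$(i\mu)^{-1}\p_\theta$, the fields $L_i$ span $\DD\otimes\C$. By (T), the
polynomial $L_1\wedge L_2\wedge[L_1,L_2]$ vanishes for $|\mu|=1$, and hence
for all $\mu$. As $[\p_{\bar\mu},L_i]=0$, the bundle $\V$ is involutive.

The leaves of $\DD$ are locally graphs over the $v$-plane. Given
$(x,\mu)\in B\times S^1$, follow its leaf over the straight segment from $v$
to $0$, and call the end point
\[
Q(x,\mu)\in\{v=0\}\times S^1.
\]
The map $Q$ is smooth in $(\delta,x,\mu)$. Since $\DD$ is involutive, $Q$ is a
submersion with $\ker dQ=\DD$. At $\delta=0$ we have $\beta\circ Q=\beta$.
Moreover,
\begin{equation}\label{Qagree}
Q_1(x,\cdot)=Q_2(x,\cdot)\quad\text{if } |v|<\tfrac12,
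\text{ or if } x\in E_\delta \text{ and } |x-x_*|<\tfrac14.
\end{equation}
Indeed, in both cases the path defining $Q_1$ stays over $E_\delta$. In the
second case this is because the derivative of $\varphi_\delta$ along the path,
parametrized by $[0,1]$, is $-\Re v+O(\delta)<0$.

\section{The twistor space as a wedge}\label{sec_wedge}

Write $d=1-|\mu|^2$. A function is $O(\delta d^\infty)$ if each of its
derivatives in the variables other than $\delta$ is $O(\delta d^l)$ for every
$l$.

\begin{lemma}\label{lem_borel}
There are maps $z_j:B\times\Db\to\C^{n-1}$, smooth in $(\delta,x,\mu)$ and
equal to $\beta$ at $\delta=0$, such that
\begin{itemize}
\item[(i)] $z_j=\beta\circ Q_j$ on $B\times S^1$,
\item[(ii)] $\xi z_j=O(\delta d^\infty)$ for $\xi=L_1,L_2,\p_{\bar\mu}$,
\item[(iii)] $z_1=z_2$ where $|v|<1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $h_j=(\beta\circ Q_j-\beta)/\delta$ are smooth on
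$[0,\delta_0]\times B\times S^1$. With $\mu=e^{i\theta-s}$, set
\[
z_j=\beta+\delta\sum_{l\ge0}\chi(C_ls)\,\frac{(is)^l}{l!}\,\p_\theta^lh_j,
\]
where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. The constants $C_l$ are
the same for $j=1,2$ and increase fast enough for the series to converge in
$C^\infty$, as in Borel's lemma. Then (i) holds, (iii) follows from
\eqref{Qagree}, and $\p_{\bar\mu}z_j$ vanishes to infinite order on
$B\times S^1$. The function $L_iz_j$ vanishes on $B\times S^1$ by (i), and
$\p_{\bar\mu}L_iz_j=L_i\p_{\bar\mu}z_j$ vanishes there to infinite order.
Hence so does $L_iz_j$. Finally, all these functions vanish at $\delta=0$.
\end{proof}

For $n=4$ the bundle $\V$ will be a complex structure on $B\times\D$. For
$n=3$ it contains a real direction, and we pass to a transversal slice. Fix a
smooth $\chi_0\ge0$ on $[0,1]$ that equals $1$ near $0$ and vanishes on
$[1/2,1]$, and define $S\subset\R^n\times\Db$ by
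\[
S=\{\chi_0(|\mu|)\,q=\Re(v\bar\mu)\}\ \text{ if } n=3,\qquad
S=\R^4\times\Db\ \text{ if } n=4.
\]
In both cases $S$ contains $\{v=0,\ |\mu|\ge1/2\}$.

\begin{lemma}\label{lem_flat}
The map $\beta$ is a diffeomorphism from $S\cap\{|\mu|<1\}$ onto
$\C^{n-2}\times\D$. Its inverse is $(w,\mu)\mapsto(\xx(w,\mu),\mu)$, where
\[
\xx(w,\mu)=\frac{N(w,\mu)}{1-|\mu|^2},
\]
and $N$ is smooth on $\C^{n-2}\times\Db$, real linear in $w$, and zero on $P$.
\end{lemma}

\begin{proof}
For $n=4$ take $N=(w_1-\mu\bar w_2,\ w_2-\mu\bar w_1)$. For $n=3$ and fixed
$\mu$, the real linear map $x\mapsto(w,\ \chi_0q-\Re(v\bar\mu))$ has
determinant
\[
\pm(1-|\mu|^2)\big((1+|\mu|^2)\chi_0+2|\mu|^2\big),
\]
as is seen by rotating to the case $\mu\ge0$. The last factor is positive, so
Cramer's rule gives $N$. By continuity $N\circ\beta=(1-|\mu|^2)x$ on all of
$S$, and therefore $N=0$ on $P$.
\end{proof}

Let $n=3$. The vector $e_2-\bar\mu e_1$ is real. Its horizontal lift
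$\mathcal T$ is a real section of $\V$ that is tangent to $\DD$ on
$B\times S^1$. At $\delta=0$ the derivative of $\chi_0q-\Re(v\bar\mu)$ along
$\mathcal T$ is $\frac12(1+|\mu|^2)\chi_0+|\mu|^2>0$, so each orbit crosses $S$
once and transversally. Hence, for small $\delta$, following the flow of
$\mathcal T$ defines a retraction $\pi:B\times\Db\to S$ that is smooth also in
$\delta$. For $n=4$ let $\pi$ be the identity. In both cases
\[
\V_S=\V\cap(TS\otimes\C)
\]
is involutive of rank $n-1$. Moreover $\pi_*\V\subset\V_S$, since the flow of
$\mathcal T$ preserves $\V$, and $Q\circ\pi=Q$ on $B\times S^1$.

We introduce the wedges
\[
W_R=\{(w,\mu)\in\C^{n-2}\times\D;\ |\xx(w,\mu)|<R\}.
\]
Fix $R_*$ such that at $\delta=0$ the map $\pi$ sends $\{|x|\le2\}\times\Db$
into $\{|x|<R_*-1\}$.

\begin{proposition}\label{prop_chart}
Let $R\ge R_*$. For small $\delta$ there are matrix functions
$A_j\in C_0^\infty(\C^{n-1})$, of size $O(\delta)$ in each $C^l$, such that the
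structures $J_j=J_{A_j}$ have the following properties.
\begin{itemize}
\item[(a)] $J_j$ is integrable on $W_R$.
\item[(b)] $J_1=J_2$ on the part of $W_R$ where the $v$-component of $\xx$
satisfies $|v|<1/4$.
\item[(c)] For $|x|\le2$, the disc $\zeta\mapsto z_j(\pi_j(x,\zeta))$ is
$J_j$-holomorphic and has boundary values $\beta(Q_j(x,\zeta))$. It is
$O(\delta)$-close to $\beta(x,\cdot)$ in $C^2(\Db)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\nu_j$ be the last component of $z_j$. On $S\cap\{|x|\le R+3\}$ put
\[
F_j=\Big(\frac{N(z_j)}{1-|\nu_j|^2},\ \nu_j\Big).
\]
By Lemma \ref{lem_borel}(i), $z_j$ maps the boundary $|\mu|=1$ into $P$. So
$N(z_j)$ vanishes there, and $1-|\nu_j|^2=(1+O(\delta))d$. Thus $F_j$ is smooth
up to $|\mu|=1$ and in $\delta$, takes values in $S$, preserves the boundary,
and is the identity at $\delta=0$. For small $\delta$ it is an embedding whose
image contains $S\cap\{|x|\le R+2\}$.

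We have $z_j|_S=\beta\circ F_j$. Hence $z_j|_S$ is a diffeomorphism from an
open subset of $S$ onto $W_{R+2}$, and each derivative of its inverse is
bounded by a power of $1/d$. For a section $\xi$ of $\V_S$ of unit length,
Lemma \ref{lem_borel}(ii) gives $dz_j(\xi)=O(\delta d^\infty)$, whereas
$|dz_j(\xi)|+|d\bar z_j(\xi)|$ is bounded below by a fixed power of $d$. As
$\V_S$ has rank $n-1$, it follows that
\[
(z_j)_*\V_S=\{dz=A_j\,d\bar z\}\ \text{ on } W_{R+2},\qquad
A_j=O(\delta d^\infty).
\]
Multiply $A_j$ by a cutoff function of $|\xx|$ that equals $1$ on $W_R$ and
vanishes outside $W_{R+1}$, and extend it by zero. The extension is smooth
because $A_j$ vanishes to infinite order as $|\mu|\to1$.

Property (a) holds because $\V_S$ is involutive. The points in (b) come from
points of $S$ with $|v|<1/2$, where the two maps $z_j$ and the two bundles
$\V_S$ agree. The disc in (c) maps $\D$ into $W_R$, and it is holomorphic
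because $\pi_*\p_{\bar\mu}\in\V_S$. Its boundary values are given by Lemma
\ref{lem_borel}(i) and $Q\circ\pi=Q$. It depends smoothly on $\delta$ and
equals $\beta(x,\cdot)$ at $\delta=0$.
\end{proof}

Outside $W_R$ the structures $J_j$ need not be integrable. The extension
serves only to set up the implicit function theorem in Section
\ref{sec_discs}.

\section{A Stein subdomain of the wedge}\label{sec_stein}

The wedges $W_R$ need not be pseudoconvex, but each of them lies in a Stein
domain that is stable under perturbation.

\begin{proposition}\label{prop_stein}
For every $R_0>0$ there are $R\ge R_0$, $\kappa_1>0$ and an open set $\Omega$
with $W_{R_0}\subset\Omega\subset W_R$ such that the following holds. If
$\|A\|_{C^1}<\kappa_1$ and $J_A$ is integrable on $\Omega$, then
$(\Omega,J_A)$ is Stein.
\end{proposition}

\begin{proof}
For $\mu\ne0$ we use the local holomorphic coordinates $\lambda=-i\log\mu$ and
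\[
a=w/\mu\ \text{ if } n=3,\qquad
a=\mu^{-1/2}\big(w_1+w_2,\ i(w_1-w_2)\big)\ \text{ if } n=4.
\]
In them $P=\{\Im a=0,\ \Im\lambda=0\}$. The functions
$s=\Im\lambda=-\log|\mu|$ and $H=|\Im a|$ do not depend on the branches. We
claim that
\begin{equation}\label{gauge}
C^{-1}|\xx|\le|w|+H/s\le C|\xx|\qquad\text{for } 0<s\le2.
\end{equation}
Indeed, $N$ is real linear in $a$ and vanishes when $a$ and $\lambda$ are
real, so $|N|\le C(H+s|w|)$. This is the first inequality. The second holds
because $w$ and $\Im a$ are linear in $\xx$, with smooth coefficients, and
those of $\Im a$ vanish at $s=0$. For $s\ge1$, the quantities $|\xx|$ and
$|w|$ are comparable.

Define
\[
\psi_0=|w|^2+|\mu|^2-b^2,\qquad \psi_1=H+H^2+s^2-cs.
\]
Choose $b$ so large that $\psi_0<0$ on $W_{R_0}$. Then choose $c$ so large
that $\psi_1<0$ on $W_{R_0}\cap\{s\le2\}$, which is possible by \eqref{gauge},
and that $\psi_1<-b^2$ on $\{|w|\le b,\ 1\le s\le2\}$. On
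$\{|w|<b,\ |\mu|<1\}$ we can now define a continuous function by
\[
\psi=\max(\psi_0,\psi_1)\ \text{ for } s<2,\qquad
\psi=\psi_0\ \text{ for } s>1.
\]
Let $\Omega=\{\psi<0\}$. It contains $W_{R_0}$. On $\Omega$ we have $|w|<b$,
and $H<cs$ when $s\le2$, so $\Omega\subset W_R$ for some $R$. Also $\psi$
tends to $0$ at $\p\Omega$; at points with $|\mu|=1$ this follows from
$\psi\ge-cs$.

Locally, $\psi_1$ is the supremum over unit vectors $e\in\R^{n-2}$ of the
functions
\[
e\cdot\Im a+|\Im a|^2+(\Im\lambda)^2-c\Im\lambda.
\]
On the compact set $\{|w|\le b,\ 0\le s\le2\}$ these are uniformly bounded in
$C^2$, and their Levi forms for the standard structure are uniformly positive
definite. So they remain plurisubharmonic for $J_A$ if $\kappa_1$ is small,
and $\psi_0$ remains strictly plurisubharmonic. Therefore
$\psi_0-\log(-\psi)$ is a continuous strictly plurisubharmonic exhaustion
function of $(\Omega,J_A)$, and (S1) applies.
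\end{proof}

\section{Holomorphic discs with boundary on $P_r$}\label{sec_discs}

For a disc $f=(w,m):\Db\to\C^{n-2}\times\C$ define
$\ell(f)=(\ell'(f),\ell''(f))\in\R^n\times\R^3$ by
$\ell''(f)=(\hat m(0),\Im\hat m(1))$ and
\[
\ell'(f)=\big(\tfrac12\Re\hat w(1),\ \hat w(0)\big)\ \text{ if } n=3,\qquad
\ell'(f)=\hat w(0)\ \text{ if } n=4.
\]
Note that $\ell(f)$ depends only on the boundary values of $f$. The flat disc
$f^0_y=\beta(y,\cdot)$, $y\in\R^n$, has $\ell(f_y^0)=(y,0)$. We consider the
problem
\begin{equation}\label{RH}
f\in C^{1,\alpha}(\Db)\text{ solves \eqref{CR}},\qquad
f(S^1)\subset P_r,\qquad \ell(f)=(y,0).
\end{equation}
The first part of the next lemma is the standard perturbation theory of discs
attached to a totally real manifold, as used in \cite{LM07}.

\begin{lemma}\label{lem_discs}
There are $\eta,\kappa_0,C_0>0$ with the following property. Let $|y|\le2$,
$r\le1$ and $\epsilon:=\|A\|_{C^3}+1-r<\kappa_0$. Then \eqref{RH} has exactly
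one solution $f=f_{r,y}$ with $\|f-f_y^0\|_{C^{1,\alpha}}<\eta$. It depends
continuously on $(r,y)$, and $\|f-f_y^0\|_{C^{1,\alpha}}\le C_0\epsilon$. If
$r<1$, then $f(\Db)\subset\C^{n-2}\times\D$ and
\begin{equation}\label{inside}
|\xx(f(\zeta))|\le C_0(|y|+\epsilon),\qquad\zeta\in\Db.
\end{equation}
\end{lemma}

\begin{proof}
The problem is $\mathcal F(f)=(0,0,(y,0))$, where
\[
\mathcal F(f)=\big(\p_{\bar\zeta}f-A(f)\overline{\p_\zeta f},\
\Gamma(\rho_r^{-1}f)|_{S^1},\ \ell(f)\big)
\]
is a $C^1$ map from $C^{1,\alpha}(\Db;\C^{n-1})$ to
$C^\alpha(\Db;\C^{n-1})\times C^{1,\alpha}(S^1;\R^{n-1})\times\R^{n+3}$. On
bounded sets it is $O(\epsilon)$-close in $C^1$ to the polynomial map
$\mathcal F_0$ obtained for $A=0$, $r=1$.

We check that $d\mathcal F_0$ is invertible at $f^0_y$. By subtracting a
Cauchy transform we reduce to holomorphic variations $(\dot w,\dot m)$. The
boundary condition first prescribes $\Re(\bar\zeta\dot m)$ on $S^1$. Comparing
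Fourier coefficients, this has exactly one holomorphic solution with given
$\ell''$. Once $\dot m$ is known, the boundary condition prescribes
$\Im(\bar\zeta\dot w)$ if $n=3$, and $\dot w_2-\zeta\overline{\dot w_1}$ if
$n=4$. In the same way this has exactly one holomorphic solution with given
$\ell'$. The solutions lie in $C^{1,\alpha}$, since the Hilbert transform is
bounded on that space. The inverses are uniformly bounded for $|y|\le2$, and
the contraction principle gives the claims about $f_{r,y}$ other than the
last.

Let $r<1$ and $f=(w,m)$. We take $\kappa_0$ small. Then $r\ge1/2$, the
function $m$ is $C^1$-close to $\zeta$, and $|m|=r$ on $S^1$. Integrating along
radii near $S^1$, and using $C^0$-closeness elsewhere, we get
\[
1-|m(\zeta)|^2\ge\tfrac14\big(1-r^2+1-|\zeta|\big)>0.
\]
Moreover $\|w\|_{C^1}\le C(|y|+\epsilon)$. As $N$ is linear in $w$, the
function $N\circ f$ has Lipschitz constant at most $C(|y|+\epsilon)$. At a
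point of $S^1$ we have $f=\beta((q,0),m)$ with $((q,0),m)\in S$ and
$|q|\le C|w|$, so that $|N\circ f|=(1-r^2)|q|$ there. Thus
\[
|N(f(\zeta))|\le C(|y|+\epsilon)\big(1-r^2+1-|\zeta|\big),
\]
and \eqref{inside} follows after increasing $C_0$.
\end{proof}

\section{Continuation along the discs}\label{sec_cont}

We now fix the constants. Take $\eta,\kappa_0,C_0$ from Lemma \ref{lem_discs}
and put $R_0=\max(R_*,2C_0+1)$. Take $\Omega$, $R$ and $\kappa_1$ from
Proposition \ref{prop_stein}, and $A_j$ from Proposition \ref{prop_chart}. Let
$\delta$ be small and $r_0<1$ close to $1$, so that
$\|A_j\|_{C^1}<\kappa_1$ and
\[
\|A_j\|_{C^3}+1-r_0<\min\Big(\kappa_0,\ \frac{\eta}{2C_0},\ \frac1{4C_0}\Big).
\]
Then $(\Omega,J_1)$ and $(\Omega,J_2)$ are Stein. Denote by $f^j_{r,y}$ the
disc given by Lemma \ref{lem_discs} for $A=A_j$.

\begin{proposition}\label{prop_cont}
We have $f^1_{r,y}=f^2_{r,y}$ on $S^1$ for $r_0\le r\le1$ and $|y|\le2$.
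\end{proposition}

\begin{proof}
By continuity it is enough to consider $r<1$. We fix $r$ and drop it from the
notation. Let $U$ be the open subset of $\Omega$ where the $v$-component of
$\xx$ satisfies $|v|<1/4$. By Proposition \ref{prop_chart}(b), $J_1=J_2$ on
$U$. By \eqref{inside}, and since $v=0$ on $P_r$,
\begin{equation}\label{where}
f^j_y(\Db)\subset\Omega,\qquad f^j_y(S^1)\subset U,\qquad
f^j_0(\Db)\subset U.
\end{equation}

Using (S2), choose proper holomorphic embeddings
$\iota_j:(\Omega,J_j)\to\C^K$, an open neighbourhood $\mathcal N$ of
$\iota_1(\Omega)$, and a holomorphic map
$\varrho:\mathcal N\to(\Omega,J_1)$ with $\varrho\circ\iota_1=\mathrm{id}$.
The map $\iota_2\circ\varrho$ is holomorphic on $\varrho^{-1}(U)$. Consider the
Banach space of continuous maps $h:\Db\to\C^K$ that are holomorphic in $\D$,
and its open subset
\[
\mathcal O=\{h;\ h(\Db)\subset\mathcal N,\ \varrho(h(S^1))\subset U\}.
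\]
The moments
\[
I_l(h)=\int_{S^1}\iota_2\big(\varrho(h(\zeta))\big)\,\zeta^l\,d\zeta,
\qquad l\ge0,
\]
are holomorphic on $\mathcal O$. By \eqref{where}, the discs
$h_y=\iota_1\circ f^1_y$ form a connected subset of $\mathcal O$. If $h$ is
close to $h_0$, then $\varrho(h(\Db))\subset U$, and $I_l(h)=0$ by Cauchy's
theorem. The identity theorem now gives $I_l(h_y)=0$ for all $|y|\le2$ and all
$l\ge0$.

Consequently $\iota_2\circ f^1_y|_{S^1}$ extends to a holomorphic map
$G_y:\D\to\C^K$. It belongs to $C^{1,\alpha}(\Db)$ and depends continuously on
$y$ in this space. An entire function that vanishes on $\iota_2(\Omega)$
vanishes on $G_y(S^1)$, and hence on $G_y(\Db)$. By (S2), $G_y$ takes values
in $\iota_2(\Omega)$. Thus
\[
\tilde f_y=\iota_2^{-1}\circ G_y
\]
is a continuous family of $J_2$-holomorphic discs with the same boundary
values as $f^1_y$. In particular $\tilde f_y$ solves \eqref{RH} with $A=A_2$.

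The set of $y$ for which $\tilde f_y=f^2_y$ is closed in the ball
$\{|y|\le2\}$. It is also open there, by the uniqueness in Lemma
\ref{lem_discs}, because $f_y^2$ lies within $\eta/2$ of $f^0_y$. Finally it
contains $0$. Indeed, $f^1_0$ lies in $U$ and is therefore
$J_2$-holomorphic, which gives both $\tilde f_0=f^1_0$ and $f^1_0=f^2_0$.
Hence $\tilde f_y=f_y^2$ for all $|y|\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
For $|x|<2$ and a M\"obius transformation $\gamma$ of $\Db$ close to the
identity, set
\[
\Lambda_j(x,\gamma)=\ell\big(\zeta\mapsto\beta(Q_j(x,\gamma(\zeta)))\big).
\]
This depends smoothly on $\delta$. At $\delta=0$ we have
$\Lambda_j(x,\mathrm{id})=(x,0)$. The differential of $\Lambda_j$ is invertible
at these points, because $\gamma\mapsto(\hat\gamma(0),\Im\hat\gamma(1))$ is a
chart of the M\"obius group at the identity. Decrease $\delta$ if necessary.
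For $|y-x_*|\le1/2$, the equation $\Lambda_j=(y,0)$ then has a unique solution
$(x_j(y),\gamma_j(y))$ in a fixed neighbourhood of $(y,\mathrm{id})$. This
solution is smooth in $y$ and $O(\delta)$-close to $(y,\mathrm{id})$ in $C^1$.

Take the disc of Proposition \ref{prop_chart}(c) at $x=x_j(y)$ and compose it
with $\gamma_j(y)$. The result solves \eqref{RH} with $r=1$ and $A=A_j$, and it
is $O(\delta)$-close to $f^0_y$. So it equals $f^j_{1,y}$. Since $\beta$ is
injective on $\{v=0\}\times S^1$, Proposition \ref{prop_cont} gives
\begin{equation}\label{match}
Q_1\big(x_1(y),\gamma_1(y)\zeta\big)=Q_2\big(x_2(y),\gamma_2(y)\zeta\big),
\qquad\zeta\in S^1.
\end{equation}

Define $\Psi=x_2\circ x_1^{-1}$ on $V=\{|x-x_*|<1/4\}$. It is a diffeomorphism
onto its image, $C^1$-close to the identity. If $x=x_1(y)\in V\cap E_\delta$,
then $\Lambda_1(x,\cdot)=\Lambda_2(x,\cdot)$ by \eqref{Qagree}, and uniqueness
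gives $x_2(y)=x$. Hence $\Psi$ is the identity on $V\cap E_\delta$, and
$\Psi(x_*)=x_*$ by continuity.

By \eqref{match}, $\Psi$ is covered by a diffeomorphism $\widehat\Psi$ of the
bundles of $\alpha$-planes with $Q_2\circ\widehat\Psi=Q_1$. As
$\ker dQ_j=\DD_j$, the map $\widehat\Psi$ sends leaves to leaves. Thus $d\Psi$
maps the $\alpha$-planes of $g_1$ onto those of $g_2$. The null cone is the
envelope of the $\alpha$-planes if $n=3$, and their union if $n=4$. Therefore
$\Psi^*g_2$ is a multiple of $g_1$, and the factor is positive because $\Psi$
is close to the identity. This proves the theorem for $n=4$.

For $n=3$, the connections $\nabla_1$ and $\Psi^*\nabla_2$ are Weyl connections
of the same conformal class. Their difference has the form
\[
(\xi,\xi')\mapsto\Upsilon(\xi)\xi'+\Upsilon(\xi')\xi
-g_1(\xi,\xi')\Upsilon^\sharp
\]
for a one-form $\Upsilon$. Every null plane is tangent to the projection of a
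leaf, and this surface is totally geodesic for both connections. Taking
$\xi=\xi'$ to be a spacelike vector in the plane, we see that
$\Upsilon^\sharp$ lies in the plane. The null planes at a point have trivial
intersection, so $\Upsilon=0$.
\end{proof}

\end{document}
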